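\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,enumitem}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\newpar}{\subsection{}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\Rper}{\RR_{\mathrm{per}}}
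\newcommand{\RPhi}{\RR_{\Phi}}
\newcommand{\Ran}{\RR_{\mathrm{an}}}
\newcommand{\Ranexp}{\RR_{\mathrm{an},\exp}}
\newcommand{\norm}[1]{\lVert#1\rVert}
\newcommand{\inner}[2]{\langle#1,#2\rangle}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\id}{id}

\title[The exact tameness of the locus of self-dual classes]{The exact tameness of the locus of self-dual classes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Bakker, Grimm, Schnell, and Tsimerman proved that the locus of self-dual integral classes with fixed self-intersection number is definable in $\Ranexp$, and asked whether it is semi-algebraic. We determine the smallest structure in which their theorem holds. It is the structure generated by periods, which is strictly smaller than $\Ranexp$ but defines the exponential function. A component of the locus is semi-algebraic if and only if it is complex algebraic, and we find all Hodge numbers for which this always happens. We also show that the components of excess dimension, for all self-intersection numbers together, lie over a single proper real algebraic subset.
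\end{abstract}

\maketitle

\section{Introduction}

\newpar
This paper gives the optimal form of the definability theorem for self-dual classes, due to Bakker, Grimm, Schnell, and Tsimerman \cite{BGST}, and settles the question about semi-algebraicity raised there. They deduce the tameness of self-dual loci from that of period mappings. We show that the implication can be reversed: the periods of every variation of Hodge structure can be recovered from self-dual loci. We then prove a finiteness result in which the self-intersection number is no longer fixed.

\newpar
By a \emph{variation} we mean a polarized integral variation of Hodge structure $\cH$ on an irreducible nonsingular complex algebraic variety $X$. We write $p\colon E\to X$ for the underlying algebraic vector bundle \cite{Del}, $Q$ for the polarization, and $C_x$ for the Weil operator, which acts as $i^{a-b}$ on $H_x^{a,b}$. The Hodge inner product of two real classes is $\inner{v}{w}_x=Q(v,C_xw)$. When the weight is even, a class $v$ is \emph{self-dual} if its anti-self-dual part $v_-=\frac12(v-C_xv)$ is zero. For $q\geq1$, set
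\[
 Z_q=Z_q(\cH)=\{(x,v)\in E\mid \text{$v$ is integral, $C_xv=v$, and $Q(v,v)=q$}\}.
\]
By \cite[Theorem~1.1]{BGST}, which extends the theorem of Cattani, Deligne, and Kaplan on Hodge classes \cite{CDK}, this is a closed real-analytic subspace of $E$, proper with finite fibers over $X$, and definable in $\Ranexp$. In \cite[\S1.4]{BGST} it is asked whether $Z_q$ is semi-algebraic.

\newpar
Call a connected semi-algebraic open set $U\subseteq X$, together with a trivialization of the local system $\cH_\ZZ$ over $U$, a \emph{chart}, and denote the fiber by $H_\ZZ$. On a chart we have a flat section $s_v\colon U\to E$ for each $v\in H_\ZZ$, and a period mapping $\Phi\colon U\to D$ to the period domain. Let $\Rper$ be the structure generated by the sections $s_v$, for all charts of all variations. In the geometric case, the coordinates of $s_v$ in an algebraic frame are period integrals. Let $\RPhi$ be the structure generated in the same way by the mappings $\Phi$. Here is the main result.

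\begin{theorem}\label{thm:main}
The following statements hold, where $\cH$ ranges over all variations of even weight and $q$ over all positive integers.
\begin{enumerate}[label=\textup{(\alph*)}]
\item The set $Z_q(\cH)$ is definable in $\Rper$, and its image in $X$ is definable in $\RPhi$.
\item A structure in which all the sets $Z_q(\cH)$ are definable contains $\Rper$. A structure in which all their images $p(Z_q(\cH))$ are definable contains $\RPhi$.
\item One has $\RR_{\exp}\subseteq\RPhi\subseteq\Rper\subsetneq\Ranexp$.
\end{enumerate}
\end{theorem}

So $\Ranexp$ can be replaced by a strictly smaller structure, and no further improvement is possible. Part (a) follows quickly from \cite{BGST}, and most of the work goes into (b). The closest earlier result is Binyamini's theorem \cite{Bin} that flat sections are definable in an effectively o-minimal reduct $\RR_{\mathrm{LN},\exp}$ of $\Ranexp$; in our notation, $\Rper\subseteq\RR_{\mathrm{LN},\exp}$. Grimm and Monnee \cite{GM} have proposed that self-dual loci live in a sharply o-minimal structure. By (b), a single such structure would have to contain all periods. We do not decide whether $\RPhi=\Rper$.

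\newpar
Theorem~\ref{thm:main} answers the question in \cite{BGST} in the negative, even for the image of $Z_q$ in $X$. The failure can be seen on a product of two modular curves.

\begin{example}\label{ex:modular}
Let $\cV$ be the standard variation of weight one on a modular curve $M=\Gamma(N)\backslash\HH$ with $N\geq3$. Along the ray $L=\{iy\mid y>1\}$, it has a flat symplectic basis $e,f$ with
\[
 H^{1,0}=\CC(e-iyf),\qquad Ce=yf,\qquad Cf=-e/y.
\]
The ray is a semi-algebraic subset of $M$, because it is a connected component of the preimage of $(1728,\infty)$ under the $j$-function, and $j(iy)\sim e^{2\pi y}$ is a semi-algebraic coordinate on it.

Take $\cH=\Sym^3\cV\boxtimes\cV$. At $(iy_1,iy_2)$, the Weil operator sends each monomial in $e$ and $f$ to the complementary monomial, times a factor of the form $\pm y_1^ay_2^{\pm1}$. A nonzero class is therefore self-dual along at most one curve in $L\times L$, and $p(Z_q)\cap(L\times L)$ has empty interior. For the class $e^3\otimes f-f^3\otimes e$ the curve is $y_2=y_1^3$, on which $j(iy_2)$ grows faster than every power of $j(iy_1)$. For the corresponding $q$, the set $p(Z_q)$ is thus neither semi-algebraic nor definable in $\Ran$.
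\end{example}

\newpar
One can also say exactly when a given locus is semi-algebraic. This happens only in the situation familiar from Hodge classes.

\begin{theorem}\label{thm:semialgebraic}
For a connected component $Z$ of $Z_q$, the following are equivalent:
\begin{enumerate}[label=\textup{(\alph*)}]
\item $Z$ is a semi-algebraic subset of $E$.
\item In every chart, the Hodge components of $v$ are locally constant functions of $(x,v)\in Z$.
\item $Z$ is a complex analytic subset of $E$.
\item $Z$ is a complex algebraic subset of $E$.
\end{enumerate}
\end{theorem}

\begin{corollary}\label{cor:numbers}
Fix Hodge numbers $h_j=h^{k+j,k-j}$ in weight $2k$. The set $Z_q$ is semi-algebraic for every variation with these Hodge numbers and every $q$ if and only if $h_jh_{j+1}h_{j+2}=0$ for all even integers $j$.
\end{corollary}

\newpar
Definability is a statement about one value of $q$ at a time, and the union of all the sets $p(Z_q)$ is often dense in $X$. Nevertheless, the parts of excess dimension can be controlled for all $q$ at once. Let $\fm\subseteq\End(\cH_{\QQ,x})$ be the Lie algebra of the Zariski closure of the monodromy group, and let $\theta$ be the Higgs field. For a subalgebra $\fa\subseteq\fm$ and a real self-dual class $v\in E_x$, put
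\[
 d_x(\fa)=\dim_\RR\{\xi\in T_xX\mid\theta(\xi)\in\fa_\CC\},\qquad
 r_x(\fa,v)=\dim_\RR\{(Av)_-\mid A\in\fa_\RR\}.
\]
The first number counts the directions in which the Hodge structure moves within $\fa$. The second counts the conditions that self-duality imposes on such a motion. We define the \emph{expected dimension} to be
\[
 \delta(x,v)=\max_{\fa}\bigl(d_x(\fa)-r_x(\fa,v)\bigr)\geq0,
\]
where $\fa$ runs over the finitely many ideals of the semisimple Lie algebra $\fm$.

\begin{theorem}\label{thm:uniform}
For every variation of even weight, there is a nowhere dense closed real algebraic subset $B\subset X$ such that
\[
 \dim_{(x,v)}Z_q\leq\delta(x,v)
\]
for all $q\geq1$ and all $(x,v)\in Z_q$ with $x\notin B$.
\end{theorem}

In general $B$ cannot be chosen complex algebraic (Example~\ref{ex:real}), but it can when the monodromy is large.

\begin{theorem}\label{thm:big}
Let $\cH$ have even weight and rank at least $5$. Suppose that the period mapping is an immersion and that $\fm$ is the full orthogonal Lie algebra. Let $n=\dim_\CC X$, and let $m$ be the dimension of the $(-1)$-eigenspace of $C_x$. Then there is a closed complex algebraic subset $B\subsetneq X$ such that, for every $q\geq1$,
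\[
 \dim_\RR\bigl(Z_q\setminus p^{-1}(B)\bigr)\leq\max(0,2n-m).
\]
In particular, if $2n\leq m$, then $Z_q\setminus p^{-1}(B)$ is a finite set for every $q$.
\end{theorem}

In weight two, self-dual classes are Hodge classes, and this is essentially the theorem of Baldi, Klingler, and Ullmo on exceptional components of the Noether--Lefschetz locus \cite{BKU2}. The case $2n=m$ covers complete families of Calabi--Yau fourfolds with large monodromy; see Section~\ref{sec:physics}.

\newpar
The proof of Theorem~\ref{thm:main} rests on two observations. The graph of the mapping that takes a Hodge structure to its Weil Jacobian \cite{Weil} is part of a self-dual locus, and Hodge norms are the rates of decay of theta constants along suitable degenerations of Weil Jacobians. Reading off such a rate as a limit of logarithmic derivatives is a standard device in o-minimality; compare \cite{Mil}. For Theorems~\ref{thm:uniform} and~\ref{thm:big}, we combine definability with the Ax--Schanuel theorem \cite{BT}, following the strategy used for Hodge loci in \cite{BKU1}. Self-duality is not a holomorphic condition, so we work on the product of $X$ with its complex conjugate. A similar complexification appears in Tamiozzo's study of geodesics on the modular curve \cite{Tam}.

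\section{Background on periods and definability}

\newpar
All structures contain the semi-algebraic sets, with arbitrary real coefficients. We use the basic theory in \cite{vdD} freely. In particular, limits and derivatives of definable functions are definable. By triangulation, every semi-algebraic open subset of $X$ is a finite union of charts.

The connection, the polarization, and the Hodge bundles are algebraic, and the algebraic structure on $E$ is compatible with pullbacks and tensor operations \cite{Del,Sch}. Hence $\RPhi\subseteq\Rper$. We have $\Rper\subseteq\Ranexp$ by \cite[Corollary~4.2]{BGST}, so both structures are o-minimal.

\begin{lemma}\label{lem:section}
Let $\pi\colon W\to A$ be a continuous mapping with finite fibers, definable in an o-minimal structure. Then every continuous section of $\pi$ is definable.
\end{lemma}

\begin{proof}
By cell decomposition, $A$ is a finite union of connected definable sets, over each of which $W$ is a disjoint union of finitely many continuous definable sections. On each of these sets, a continuous section has to coincide with one of them.
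\end{proof}

\newpar
We need one consequence of reduction theory.

\begin{lemma}\label{lem:shortest}
Let $U$ be a chart for a variation of even weight, and let $v\in H_\ZZ$. For every sufficiently large integer $n$, one has $\norm{v+nw}_x\geq\norm{v}_x$ for all $x\in U$ and all $w\in H_\ZZ$.
\end{lemma}

\begin{proof}
There are a constant $c$ and finitely many bases of $H_\QQ$ such that, at each $x\in U$, one of these bases $v_1,\dots,v_g$ satisfies
\begin{equation}\label{eq:reduced}
 |\inner{v_i}{v_j}_x|\leq c\norm{v_j}_x^2\quad\text{for all $i,j$},\qquad
 \prod_i\norm{v_i}_x^2\leq c\det\bigl(\inner{v_i}{v_j}_x\bigr).
\end{equation}
Indeed, by \cite[Theorem~1.5]{BKT} and \cite[Theorem~3.3]{BGST}, this holds on each of finitely many products of disks and sectors that cover $X$. Each of these meets $U$ in finitely many connected components, on which the two trivializations differ by a constant.

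Consider the Gram matrix of the unit vectors $v_i/\norm{v_i}_x$. Its trace is $g$ and its determinant is at least $1/c$, so its eigenvalues are bounded below. Thus $\sum w_j^2\norm{v_j}_x^2\leq c'\norm{w}_x^2$ for $w=\sum w_jv_j$. If $w\in H_\ZZ$, the $w_j$ have bounded denominators, so $|w_j|$ is at most a constant times $w_j^2$. The first inequality in \eqref{eq:reduced} now gives
\[
 |\inner{v}{w}_x|\leq c_v\norm{w}_x^2\qquad(x\in U,\ w\in H_\ZZ)
\]
for some constant $c_v$. Hence $\norm{v+nw}_x^2-\norm{v}_x^2\geq n(n-2c_v)\norm{w}_x^2\geq0$ once $n\geq2c_v$.
\end{proof}

\newpar
At a single point, the Weil operator carries less information than the Hodge structure. In a family, nothing is lost as far as definability is concerned. We denote by $T$ the operator that acts as $(a-b)/2$ on $H^{a,b}$.

\begin{lemma}\label{lem:Weil}
Let $U$ be a chart. If $C\colon U\to\End(H_\RR)$ is definable in some structure, then so is $\Phi\colon U\to D$.
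\end{lemma}

\begin{proof}
It is enough to show that $T\colon U\to\End(H_\CC)$ is definable. After covering $U$ by finitely many smaller charts, we may assume that it has algebraic \'etale coordinates. Write the flat connection as $\nabla^h+\theta+\theta^*$, where $\nabla^h$ preserves the Hodge decomposition and the Hodge metric, and $\theta^*$ is the adjoint of $\theta$. Then
\[
 dC=2(\theta+\theta^*)C,\qquad[T,\theta]=-\theta,\qquad[T,\theta^*]=\theta^*,\qquad dT=\theta-\theta^*.
\]
The first identity shows that $\theta$ and $\theta^*$ are definable, and hence so is $dT$. Let $\mathcal{D}$ be the set consisting of the coefficients of $\theta$ and $\theta^*$ and all their iterated partial derivatives. By induction, using $[T,\partial\alpha]=\partial[T,\alpha]-[\partial T,\alpha]$, the function $[T,\alpha]$ is definable for every $\alpha\in\mathcal{D}$.

Let $W\subseteq\End(H_\CC)$ be the span of all values of $\theta$ and $\theta^*$, and fix $x_0\in U$. Then $T$ takes values in $T(x_0)+W$. Since everything is real-analytic, there are $\alpha_1,\dots,\alpha_r\in\mathcal{D}$ whose values span $W$ at $x_0$, and therefore on a dense definable open subset $U'\subseteq U$. We claim that for $x\in U'$, the operator $T(x)$ is the only $T'\in T(x_0)+W$ with
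\[
 [T',\alpha_i(x)]=[T,\alpha_i](x)\qquad(i=1,\dots,r).
\]
This makes $T$ definable on $U'$, and then on $U$ by continuity.

The difference of two solutions is an element $A\in W$ that commutes with $W$. View $A$ as a flat section over $U$. It commutes with $\theta$ and $\theta^*$, so $\nabla^hA=0$. Its pointwise adjoint $A^*$ inherits these properties, and is therefore flat as well. At every point of $U$,
\[
 \tr(A^*\theta)=\tr(A^*[\theta,T])=\tr([A^*,\theta]T)=0,
\]
and likewise $\tr(A^*\theta^*)=0$. Since $A\in W$, we get $\tr(A^*A)=0$, and so $A=0$.
\end{proof}

\section{Weil Jacobians and Hodge norms}

\newpar
Let $e_1,\dots,e_g,f_1,\dots,f_g$ be the standard symplectic basis of $\ZZ^{2g}$. A point $\Omega$ of the Siegel upper half space $\HH_g$ determines the polarized Hodge structure of weight one in which $F^1$ is spanned by the vectors
\begin{equation}\label{eq:eta}
 \eta_i=e_i-\sum_j\Omega_{ij}f_j.
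\end{equation}
This identifies $\HH_g$ with the set of complex structures $C$ on $\RR^{2g}$ for which $Q(v,Cw)$ is symmetric and positive definite. For $\Omega=iY$, the Gram matrix of this inner product is $\operatorname{diag}(Y,Y^{-1})$.

Fix a prime $\ell\nmid2g$ and a multiple $N$ of $\ell$, and let $\Gamma(N)\subseteq\Sp_{2g}(\ZZ)$ be the principal congruence subgroup. The quotient $\cA=\Gamma(N)\backslash\HH_g$ is a nonsingular quasi-projective variety, and carries a tautological variation $\cU$ of weight one.

\newpar\label{par:J}
Let $\cK$ be a variation of odd weight on a variety $S$, with fiber the standard symplectic lattice $\ZZ^{2g}$ and with monodromy in $\Gamma(N)$. Its Weil operators are complex structures of the kind just described. They define a continuous mapping
\[
 J\colon S\to\cA,
\]
which sends $s$ to the Weil Jacobian of $\cK_s$. We also get symplectic isomorphisms $\phi_s\colon\cK_{\ZZ,s}\to\cU_{\ZZ,J(s)}$. They depend continuously on $s$, commute with the Weil operators, and are the identity modulo $N$.

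On $S\times\cA$, consider the variation $\Hom(\cK,\cU)$, which has even weight and Weil operator $\phi\mapsto C\phi C^{-1}$. Let $\phi^\dagger$ be the adjoint of $\phi$ for the symplectic forms. The adjoint for the Hodge inner products is then $\phi^*=C^{-1}\phi^\dagger C$. The integral pairing $Q(\phi,\phi')=\tr(\phi^\dagger\phi')$ is a polarization, since $Q(\phi,C\phi C^{-1})=\tr(\phi^*\phi)$. Let $\cL$ be the variation obtained by shrinking the lattice to those $\phi$ that are scalar modulo $\ell$. This makes sense because both local systems are trivialized modulo $\ell$.

\begin{proposition}\label{prop:J}
Let $\cS$ be an o-minimal structure. If the image of $Z_{2g}(\cL)$ in $S\times\cA$ is $\cS$-definable, then so is $J$. If $Z_{2g}(\cL)$ itself is $\cS$-definable, then so is $s\mapsto(s,J(s),\phi_s)$, as a mapping into the algebraic vector bundle of $\Hom(\cK,\cU)$.
\end{proposition}

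\begin{proof}
The mapping $s\mapsto(s,J(s),\phi_s)$ is a continuous section of $Z_{2g}(\cL)\to S$. By Lemma~\ref{lem:section}, both assertions follow if this projection has finite fibers.

Let $(s,a,\phi)\in Z_{2g}(\cL)$. Since $\tr(\phi^\dagger\phi)=2g$ is prime to $\ell$, the reduction of $\phi$ modulo $\ell$ is a nonzero scalar, and so $\det\phi\neq0$. Since $\phi$ commutes with the Weil operators, $\phi^\dagger=\phi^*$. Hence $\phi^\dagger\phi$ is positive definite, its determinant is a positive integer, and the mean of its $2g$ eigenvalues is $1$. The inequality of arithmetic and geometric means forces $\phi^\dagger\phi=\id$. Thus $\phi$ is a symplectic isomorphism of lattices, and $a$ has the same image as $J(s)$ in $\Sp_{2g}(\ZZ)\backslash\HH_g$. This leaves finitely many choices for $a$. For each of them, there are finitely many integral $\phi$ with $\norm{\phi}^2=2g$.
\end{proof}

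\newpar\label{par:K}
We apply this as follows. Let $\cH$ be a variation of even weight and rank $g$, and let $U$ be a chart. Choose a basis $h_1,\dots,h_g$ of $H_\ZZ$, let $h_1',\dots,h_g'\in H_\QQ$ be the dual basis for $Q$, and let $G(x)$ be the matrix with entries $\inner{h_i}{h_j}_x$. In the notation of Example~\ref{ex:modular}, the vectors
\[
 e_i=h_i\otimes e,\qquad f_i=h_i'\otimes f
\]
form a symplectic basis for a lattice in the rational fiber of $\cH\boxtimes\cV$. Given $N$, choose a sufficiently divisible integer $N'$, a connected finite \'etale covering $X'\to X$ that trivializes $\cH_\ZZ$ modulo $N'$, and the modular curve $M$ of level $N'$. Over $S=X'\times M$, the monodromy preserves our lattice and lies in $\Gamma(N)$. We thus have a variation $\cK$ as in \S\ref{par:J}.

The chart $U$ lifts semi-algebraically to $X'$. At a point $(x,it)\in U\times L$, the Gram matrix of the basis $e_i,f_i$ is $\operatorname{diag}\bigl(tG(x),t^{-1}G(x)^{-1}\bigr)$. Therefore
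\begin{equation}\label{eq:Jit}
 J(x,it)=itG(x)\mod\Gamma(N).
\end{equation}

\begin{proposition}\label{prop:norms}
Let $\cS$ be an o-minimal structure in which all the images $p(Z_q)$ are definable. Then $x\mapsto\norm{v}_x^2$ is $\cS$-definable, for every chart $U$ of every variation and every $v\in H_\ZZ$.
\end{proposition}

\begin{proof}
We may assume that the weight is even. Otherwise, tensor with the fiber of $\cV$ at $\tau=i$, and note that $\norm{v\otimes e}=\norm{v}$.

Choose an even integer $n$ as in Lemma~\ref{lem:shortest}, and take $N=2n^2\ell$ in the construction above. For $a\in\frac1n\ZZ^g$, consider the theta constant
\[
 \vartheta_a(\Omega)=\sum_{w\in a+\ZZ^g}\exp(\pi i\,w^{t}\Omega w).
\]
A product of two of these is a modular form of weight one for $\Gamma(2n^2)$ \cite[Chapter~II, \S5]{Mum}. Identifying $H_\ZZ$ with $\ZZ^g$, we see that $\vartheta_{v/n}/\vartheta_0$ is a rational function on $\cA$. It is regular at purely imaginary $\Omega$, where $\vartheta_0>0$. By Proposition~\ref{prop:J} and \eqref{eq:Jit}, the quotient
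\[
 \Theta=\frac{\sum_{w\in H_\ZZ}\exp\bigl(-\pi t\norm{v+nw}_x^2/n^2\bigr)}
 {\sum_{w\in H_\ZZ}\exp\bigl(-\pi t\norm{w}_x^2\bigr)}
\]
is an $\cS$-definable function on $U\times L$. In other words, it is definable as a function of $x$ and $u=j(it)$.

As $t\to\infty$ with $x$ fixed, the logarithmic derivative of each series tends to that of its largest term. By our choice of $n$, this gives $\partial_t\log\Theta\to-\pi\norm{v}_x^2/n^2$. We also have $\partial_t\log u\to2\pi$. Consequently
\[
 \norm{v}_x^2=-2n^2\lim_{u\to\infty}\frac{u}{\Theta}\frac{\partial\Theta}{\partial u},
\]
and the right-hand side is an $\cS$-definable function of $x$.
\end{proof}

\section{Proof of the main theorem}

\newpar
We start with part (a) of Theorem~\ref{thm:main}. Over a chart $U$, the set $Z_q$ has finitely many connected components, by \cite[Theorem~1.1]{BGST}. The class $v\in H_\ZZ$ is constant on each of them. Hence $Z_q\cap p^{-1}(U)$ is a finite union of sets of the form $s_v(R_v)$, where
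\begin{equation}\label{eq:Rv}
 R_v=\{x\in U\mid C_xv=v\}.
\end{equation}
The Weil operator is a semi-algebraic function on $D$. So $R_v$ is definable in $\RPhi$, and $s_v(R_v)$ is definable in $\Rper$.

\newpar
Next we prove (b). The structure generated by the images $p(Z_q)$ is o-minimal by (a). By Proposition~\ref{prop:norms}, it defines the Hodge inner product on every chart, and hence the Weil operator. By Lemma~\ref{lem:Weil}, it contains $\RPhi$. This is the second assertion in (b). For the first, we need one more lemma.

\begin{lemma}\label{lem:U}
On any chart of $\cA$, the flat sections of $\cU$ are definable in $\RPhi$.
\end{lemma}

\begin{proof}
We may assume that the chart is trivialized by a symplectic basis, and that both $F^1$ and the tangent bundle have algebraic frames on it. The period mapping is a definable function $\Omega$ with values in $\HH_g$. Write the algebraic frame of $F^1$ as $\omega_j=\sum_iP_{ij}\eta_i$, with $\eta_i$ as in \eqref{eq:eta}. For an algebraic vector field $\xi$, we have
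\[
 \bigl(Q(\omega_i,\nabla_\xi\omega_j)\bigr)_{i,j}=-P^{t}\,\xi(\Omega)\,P,
\]
and the left-hand side is algebraic. As $\xi$ runs through a frame, the matrices $\xi(\Omega)$ span all symmetric matrices. A matrix $A$ with $A^t\Sigma A=\Sigma$ for all symmetric $\Sigma$ equals $\pm\id$, so these equations determine $P$ up to sign. By Lemma~\ref{lem:section}, $P$ is definable.

The algebraic sections $\omega_j$ and $\nabla_\xi\omega_j$ therefore have definable coordinates in the flat frame. Since they span every fiber, the flat frame is definable.
\end{proof}

Now let $\cS$ be the structure generated by the sets $Z_q$. It is o-minimal and contains $\RPhi$. Let $\cK$ be as in \S\ref{par:J}, and let $\sigma$ be a flat section of $\cK$ over a chart $U$. By Proposition~\ref{prop:J}, both $J$ and $s\mapsto\phi_s$ are $\cS$-definable. Cover $\cA$ by finitely many charts $U_i$. On each of the finitely many connected components of $U\cap J^{-1}(U_i)$, we have
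\[
 \sigma(s)=\phi_s^{-1}\bigl(\sigma'(J(s))\bigr)
\]
for some flat section $\sigma'$ of $\cU$ over $U_i$. By Lemma~\ref{lem:U}, $\sigma$ is $\cS$-definable.

Given $\cH$ of even weight, apply this to the variation $\cK$ in \S\ref{par:K} and to $\sigma=s_v\otimes e$. After fixing a point of $M$, we find that $s_v$ is $\cS$-definable. The case of odd weight reduces to this one by tensoring with a constant Hodge structure of weight one. Thus $\Rper\subseteq\cS$, and (b) is proved.

\newpar
It remains to prove (c). The period mapping of $\cV$ shows that $t\mapsto j(it)$ is definable in $\RPhi$ for large $t$. Since
\[
 e^{2\pi a}=\lim_{t\to\infty}\frac{j(it+ia)}{j(it)}\qquad(a\in\RR),
\]
we get $\RR_{\exp}\subseteq\RPhi$. The last inclusion in (c) is strict by the following two lemmas.

\begin{lemma}
$\Rper$ is contained in a structure generated by countably many $\Ranexp$-definable sets.
\end{lemma}

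\begin{proof}
Definability of flat sections can be checked on affine open subsets and on finite \'etale coverings. So we only need to consider variations with unipotent local monodromy on the complement of a simple normal crossing divisor in a nonsingular projective variety $Y$. The canonical extension \cite{Del} is then an algebraic vector bundle on $Y$, with a flat logarithmic connection whose residues are nilpotent. These data are defined over a finitely generated field. They therefore occur as a fiber of an algebraic family of such data, over a nonsingular base, defined over $\overline{\QQ}$. There are only countably many such families.

Near any point of the total space of such a family, choose coordinates $b$ on the base and $t$ along the fibers, adapted to the divisor. There is a holomorphic frame in which the relative connection is $d+\sum_jR_j(b)\,dt_j/t_j$, with commuting nilpotent matrices $R_j(b)$. This is the usual normal form. It depends holomorphically on $b$, because its recursive construction only inverts operators $\nu+\operatorname{ad}R(b)$ with $\nu\geq1$ and $R(b)$ nilpotent.

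Cover each total space by countably many polydisks that are relatively compact in such neighborhoods. Take as generators these polydisks with their coordinates and frames, together with $\exp$ and $\sin|_{[0,2\pi]}$. In the chosen frames, flat sections are polynomials in the $\log t_j$, hence definable on sectors. Finitely many of the polydisks cover $Y$, and a chart meets each sector in finitely many connected components. The assertion follows.
\end{proof}

\begin{lemma}
An o-minimal structure generated by countably many sets does not contain $\Ran$.
\end{lemma}

\begin{proof}
There are countably many formulas without parameters. So every definable function on $[-\frac12,\frac12]$ belongs to one of countably many definable families $(f_b)$, with $b$ ranging over a subset of some $\RR^d$. For such a family, consider the tuples formed by the first $d+1$ Taylor coefficients of $f_b$ at the origin, whenever these exist. They form a definable subset of $\RR^{d+1}$ of dimension at most $d$, and hence of measure zero. For almost every $(c_i)\in[0,1]^{\mathbb{N}}$, the restricted analytic function $\sum c_ix^i$ therefore lies in none of the families.
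\end{proof}

This completes the proof of Theorem~\ref{thm:main}.

\section{Semi-algebraic components}

\newpar
The reason for Theorem~\ref{thm:semialgebraic} is that a flat section which is semi-algebraic along a real arc extends to a flat section over an entire complex curve.

\begin{proof}[Proof of Theorem~\ref{thm:semialgebraic}]
Assume (a). Nearby points of $Z$ can be joined by short semi-algebraic paths in $Z$, and such a path is analytic away from finitely many points. So it suffices to prove that the Hodge components are locally constant along a nonconstant analytic semi-algebraic arc $\gamma\colon I\to Z$. The coordinates of $\gamma$ are algebraic functions of one variable. Hence the complex Zariski closure of $\gamma(I)$ in $E$ is an irreducible curve $Y$.

Locally, $\gamma=s_v\circ p\circ\gamma$ for some $v\in H_\ZZ$. This identity persists for the holomorphic extension of $\gamma$ to a small disk, whose image contains an open subset of $Y$. Pull $\cH$ back to the normalization of $Y$. The tautological section of the pullback is flat on a nonempty open set, and therefore everywhere. By the theorem of the fixed part \cite[Theorem~7.22]{Sch}, the Hodge components of a global flat section are flat. This proves (b).

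Assume (b), and let $(x_0,v)\in Z$. Write $v=\sum v_j$ with $v_j\in H_{x_0}^{k+j,k-j}$, where $2k$ is the weight. Near this point, $Z$ coincides with $s_v(R_v)$. We claim that, near $x_0$,
\[
 R_v=\{x\mid\text{$v_j\in F_x^{k+j}$ for all $j$}\}.
\]
The left-hand side is contained in the right-hand side by (b). Conversely, let $x$ belong to the right-hand side. Since $\bar v_j=v_{-j}$, we get $v_j\in H_x^{k+j,k-j}$ for all $j$, and so $C_xv=C_{x_0}v=v$. The conditions on the right are holomorphic, which proves (c).

A closed complex analytic subset of an algebraic variety that is definable in an o-minimal structure is algebraic \cite{PS}. So (c) implies (d), and (d) clearly implies (a).
\end{proof}

\newpar
Condition (b) is easy to test, and this gives the classification by Hodge numbers.

\begin{proof}[Proof of Corollary~\ref{cor:numbers}]
Divide the set of $j$ with $h_j\neq0$ into maximal strings of consecutive integers. The flat connection changes $j$ by at most one, so the sum of the bundles $H^{k+j,k-j}$ over each string is flat. The condition in the corollary says that each string contains at most one even integer. In that case, the Hodge components of a self-dual class are its projections to these flat summands, and Theorem~\ref{thm:semialgebraic} applies.

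Suppose instead that $h_jh_{j+1}h_{j+2}\neq0$ for some even $j$. By symmetry we may take $j\geq0$. If $j=0$, consider $v=e^2f^2$ in $\Sym^4\cV$. If $j\geq2$, let $W$ be a polarized integral Hodge structure of rank two with types $(j+1,-j-1)$ and $(-j-1,j+1)$. Its Weil operator is $-\id$. Consider $v=ef\otimes w$ in $\Sym^2\cV\otimes W$, for a nonzero $w\in W_\ZZ$.

In both cases $v$ is self-dual along the ray $L$. From
\[
 4iy\cdot ef=(e+iyf)^2-(e-iyf)^2
\]
we see that the top Hodge component of $v$ is not constant in $y$. So the component of $Z_q$ that contains this arc is not semi-algebraic, and neither is $Z_q$. A Tate twist and the addition of a constant Hodge structure produce the prescribed Hodge numbers.
\end{proof}

\section{Classes with arbitrary self-intersection number}

\newpar
We recall three results about a variation on a variety $S$. Let $N$ be the identity component of the Zariski closure of the monodromy group at a point $s\in S$. We call its Lie algebra $\fn$ the \emph{monodromy algebra}.
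\begin{enumerate}[label=(M\arabic*)]
\item The points where the Mumford--Tate group is not the generic one form a countable union of proper closed algebraic subvarieties \cite{CDK}. We call these subvarieties \emph{Hodge loci}.
\item The group $N$ is semisimple, and normal in the generic Mumford--Tate group \cite{And}. The lifted period mapping takes values in the orbit $\check D_N=N(\CC)\cdot F_s$; see \cite[\S1.2]{BT}. In particular, $\fn$ is a sub-Hodge structure of the endomorphism algebra at every point, and the Higgs field takes values in $\fn_\CC$. If the image of a morphism $S'\to S$ is not contained in a Hodge locus, then the pullback has the same generic Mumford--Tate group, so its monodromy algebra is an ideal in $\fn$.
\item Let $R'\subseteq S$ be a simply connected, locally closed complex submanifold through $s$ that is Zariski dense in $S$. Let $V$ be the Zariski closure of its image in $\check D_N$. Then
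\[
 \dim S-\dim R'\geq\dim\check D_N-\dim V.
\]
This is the Ax--Schanuel theorem \cite[Theorem~1.1]{BT}, applied to $S\times V$.
\end{enumerate}

\newpar
Let $\cH$ have weight $2k$, and let $\bar X$ be the complex conjugate variety. The same local system, with the conjugate filtration $\bar F$, is a variation $\bar\cH$ on $\bar X$. On $X\times\bar X$ we consider
\[
 \cW=\mathrm{pr}_1^*\cH\oplus\mathrm{pr}_2^*\bar\cH,
\]
whose monodromy algebra is $\fm\oplus\fm$. We identify $X$ with the diagonal. The diagonal is totally real of half the real dimension, so a proper closed subvariety of $X\times\bar X$ meets it in a nowhere dense real algebraic subset.

Let $U$ be a chart and $v\in H_\RR$, and define $R_v$ by \eqref{eq:Rv}. Let $R\subseteq R_v$ be a connected real-analytic submanifold of $U$, and let $Y$ be its Zariski closure in $X\times\bar X$. By the identity theorem, $Y$ is irreducible, every nonempty open subset of $R$ is Zariski dense in $Y$, and $R\cap Y^{\mathrm{reg}}$ is dense in $R$. Fix $x\in R\cap Y^{\mathrm{reg}}$. Let $\fn\subseteq\fm\oplus\fm$ be the monodromy algebra of $\cW|_{Y^{\mathrm{reg}}}$ at $x$, and set
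\[
 \fn_0=\{A\in\fm\mid(A,A)\in\fn\}.
\]

\begin{proposition}\label{prop:AS}
The algebra $\fn$ is stable under exchange of the two factors, and
\[
 \dim_\RR R\leq\dim_\CC Y-r_x(\fn_0,v).
\]
\end{proposition}

\begin{proof}
Exchanging the factors is a real structure on the variety $X\times\bar X$. It fixes $R$ pointwise, so it preserves $Y^{\mathrm{reg}}$ and the base point $x$. It also exchanges the two local systems. This gives the first assertion.

Let $R'$ be a small complexification of $R$ near $x$. It is a Zariski dense complex submanifold of $Y^{\mathrm{reg}}$, with $\dim_\CC R'=\dim_\RR R$. The pairs of filtrations $(F,F')\in\check D_N$ for which
\[
 H_\CC=\bigoplus_jF^{k+j}\cap F'^{\,k-j}
\]
form a Zariski open neighborhood of $o=(F_x,\bar F_x)$. Let $C(F,F')$ act as $(-1)^j$ on the $j$-th summand. Then $\psi(F,F')=C(F,F')v-v$ is a regular mapping from this neighborhood to $H_\CC$. It vanishes on the image of $R$, hence on the image of $R'$, and hence on the Zariski closure $V$ of that image.

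For $A\in\fn_{0,\RR}$, the derivative of $\psi$ at $o$ in the direction $(A,A)$ is
\[
 [A,C_x]v=Av-C_xAv=2(Av)_-.
\]
So $d\psi$ has rank at least $r_x(\fn_0,v)$ at $o$. The variety $V$ is irreducible and contains $o$, so its codimension in $\check D_N$ is at least $r_x(\fn_0,v)$. Now apply (M3).
\end{proof}

\newpar
To obtain uniformity in $q$, we allow all \emph{real} classes $v$, because the sets $R_v$ form a single $\Ranexp$-definable family. Recall that every $\Ranexp$-definable set is a finite union of connected real-analytic cells \cite{vdDM}. We use this in two ways.

First, for $x_0\in R_v$, there is a connected real-analytic submanifold $R\subseteq R_v$ of dimension $\dim_{x_0}R_v$ whose closure contains $x_0$.

Second, if a definable set is covered by countably many closed algebraic subvarieties, then it is covered by finitely many of them. Indeed, each cell lies in one of the subvarieties, by Baire's theorem and the identity theorem.

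\begin{proof}[Proof of Theorem~\ref{thm:uniform}]
Let $\Sigma$ be the set of points $x_0\in X$ at which some real self-dual class $v$ satisfies $\dim_{x_0}R_v>\delta(x_0,v)$. Local dimension is definable in families, so $\Sigma$ is definable in $\Ranexp$. Near $(x_0,v)$, the set $Z_q$ is isomorphic to $R_v$. It therefore suffices to show that every point of $\Sigma$ lies in a Hodge locus for $\cW$. For then finitely many Hodge loci cover $\Sigma$, and we can take for $B$ the intersection of their union with the diagonal.

Suppose that $x_0\in R_v$ lies in no Hodge locus, and choose $R$ as above. Its Zariski closure $Y$ contains $x_0$, and so is not contained in a Hodge locus. Let $x\in R\cap Y^{\mathrm{reg}}$. By (M2), $\fn$ is an ideal in $\fm\oplus\fm$. Being stable under exchange of the factors, it equals $\fa\oplus\fa$ for an ideal $\fa\subseteq\fm$, and $\fn_0=\fa$.

The Higgs field of $\cW$ is $(\theta,\bar\theta)$, and it maps $T_xY$ into $\fa_\CC\oplus\fa_\CC$. Hence $\dim_\CC Y\leq d_x(\fa)$. Proposition~\ref{prop:AS} gives
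\[
 \dim R\leq d_x(\fa)-r_x(\fa,v)\leq\delta(x,v).
\]
The function $x\mapsto\delta(x,v)$ is upper semicontinuous, since $d_x$ is the dimension of a kernel and $r_x$ is a rank. Letting $x$ tend to $x_0$, we obtain $\dim_{x_0}R_v\leq\delta(x_0,v)$. Thus $x_0\notin\Sigma$.
\end{proof}

\newpar
When the monodromy is large, we can use Hodge loci in $X$ itself.

\begin{proof}[Proof of Theorem~\ref{thm:big}]
Let $\Sigma$ now be the definable set of points $x_0$ at which some nonzero real self-dual class $v$ has $\dim_{x_0}R_v>\max(0,2n-m)$. As before, it is enough to show that each point of $\Sigma$ lies in a Hodge locus for $\cH$. So let $v\neq0$, and let $R\subseteq R_v$ be a connected real-analytic submanifold of dimension $d>0$ that is not contained in a Hodge locus for $\cH$. We have to prove that $d\leq2n-m$.

We keep the notation of Proposition~\ref{prop:AS}. Apply (M2) to $\mathrm{pr}_1\colon Y^{\mathrm{reg}}\to X$. It shows that the first projection of $\fn$ is an ideal in $\fm$. This ideal is nonzero, because $d>0$ and the period mapping is an immersion. Since $\fm$ is simple, the first projection is onto, and by symmetry so is the second. By Goursat's lemma, either $\fn=\fm\oplus\fm$, or $\fn$ is the graph of an automorphism $\sigma$ of $\fm$.

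In the first case, $\fn_{0,\RR}\,v=v^\perp$ contains all anti-self-dual classes. So $r_x(\fn_0,v)=m$, and Proposition~\ref{prop:AS} gives $d\leq2n-m$.

In the second case, $\sigma^2=\id$ by symmetry, and $\fn_0=\fm^\sigma$. A vector $(\xi,0)\in T_xY$ satisfies $(\theta(\xi),0)\in\fn_\CC$, and so $\xi=0$. Hence $\dim Y\leq n$. We claim that
\begin{equation}\label{eq:half}
 r_x(\fm^\sigma,v)\geq m/2.
\end{equation}
Granting this, Proposition~\ref{prop:AS} gives $d\leq n-m/2$, and so $d\leq2d\leq2n-m$.

We prove \eqref{eq:half} over $\CC$. The grading operator $T$ at $x$ lies in $\fm_\CC$. Since $\fn$ is a sub-Hodge structure, it is stable under $\operatorname{ad}(T,-T)$, which means that $\sigma(T)=-T$. Suppose first that $\sigma$ is conjugation by some $g\in O(H_\CC,Q)$. Then $g^2=\pm\id$ and $gT=-Tg$. For $a,b\in H_\CC$, let $a\wedge b\in\fm_\CC$ be the operator $u\mapsto Q(b,u)a-Q(a,u)b$. Let $w$ lie in the sum of the spaces $H_x^{k+j,k-j}$ with $j$ odd and positive; this sum has dimension $m/2$. The element $A=w\wedge v+gw\wedge gv$ is fixed by $\sigma$. Both $w$ and $gw$ are anti-self-dual, hence orthogonal to $v$, and so
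\[
 Av=Q(v,v)\,w+Q(gv,v)\,gw
\]
is anti-self-dual. Here $Q(v,v)>0$, and $gw$ only has components with $j<0$. Therefore $w\mapsto Av$ is injective, which proves \eqref{eq:half}.

If $\sigma$ is not of this form, then the rank is $8$ and $\sigma$ exchanges $H_\CC$ with a half-spin representation. In that case $\fm^\sigma_\CC$ is $\mathfrak{so}_7$ or $\mathfrak{so}_3\oplus\mathfrak{so}_5$, acting on $H_\CC$ by its $8$-dimensional spin representation. Both $\operatorname{Spin}_7$ and $\operatorname{Spin}_5=\Sp_4$ act transitively on the vectors of a given nonzero length in $H_\CC$. So $\fm^\sigma_\CC\,v=v^\perp$, and $r_x(\fm^\sigma,v)=m$.

The last assertion of the theorem holds because a definable set of dimension zero is finite.
\end{proof}

\begin{example}\label{ex:real}
Let $X$ be the nonsingular part of the component of the curve $j(\tau_2)=j(\tau_1)+1$ in $M\times M$ that meets $L\times L$. Let $\cH$ be the sum of the two pullbacks of $\Sym^4\cV$. The curve is not a modular correspondence, so $\fm=\mathfrak{sl}_2\oplus\mathfrak{sl}_2$. The class $v=(e^2f^2,e^2f^2)$ is self-dual along the arc $X\cap(L\times L)$. On this arc, each simple factor $\fa$ has $d_x(\fa)=0$ and $r_x(\fa,v)=1$, while $d_x(\fm)=r_x(\fm,v)=2$. So $\delta(x,v)=0$, and the set $B$ in Theorem~\ref{thm:uniform} must contain the arc. It therefore cannot be a proper complex subvariety.
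\end{example}

\section{Consequences for string theory}\label{sec:physics}

\newpar
As explained in \cite[\S7]{BGST}, the points of $Z_q$ are flux vacua, and $q$ is fixed by the tadpole condition. Components of positive dimension are vacua with flat directions. For vacua with vanishing superpotential, which are Hodge classes, their distribution is governed by \cite{BKU1}; see \cite{GH,GM}. Our results apply to all self-dual vacua.

\newpar
Consider a locally universal family of polarized Calabi--Yau fourfolds, and let $\cH$ be the primitive fourth cohomology. The period mapping is an immersion, and $m=2h^{3,1}_{\mathrm{prim}}=2n$. Suppose that the rank is at least $5$ and the monodromy algebra is the full orthogonal one. By \cite{Bea}, this holds for instance for the moduli space of smooth sextic fourfolds without automorphisms. Theorem~\ref{thm:big} then gives a single proper algebraic subset $B$ of the moduli space, independent of the tadpole, outside of which every vacuum is isolated. For each value of the tadpole, only finitely many vacua lie outside $B$.

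Such vacua are plentiful. Let $\omega$ span $H^{4,0}_x$, and set $v=\omega+\bar\omega$. The derivative of $v_-$ at $x$ is $-(\theta\omega+\theta^*\bar\omega)$, which maps $T_xX$ isomorphically onto the real anti-self-dual classes. By the implicit function theorem, every rational class near $v$ is self-dual at some point near $x$. So $\bigcup_qp(Z_q)$ is dense in $X$.

\newpar
In Type IIB theory, one starts from the variation $\cK$ of weight three given by a locally universal family of Calabi--Yau threefolds, and takes $\cH=\cK\boxtimes\cV$ on $X\times M$. Here $m=2h^{2,1}+2$ is the real dimension of $X\times M$. Suppose that the monodromy of $\cK$ is Zariski dense in the symplectic group, so that $\fm=\mathfrak{sp}\oplus\mathfrak{sl}_2$. A vacuum is a self-dual class $v=v_1\otimes e+v_2\otimes f$ with $q=2Q(v_1,v_2)>0$.

The symplectic group acts transitively on pairs of vectors with a given nonzero pairing. So $r_x(\fa,v)=m$ whenever $\fa\supseteq\mathfrak{sp}$. Since $v_1$ and $v_2$ are linearly independent, $r_x(\mathfrak{sl}_2,v)=2=d_x(\mathfrak{sl}_2)$. It follows that $\delta(x,v)=0$ for every vacuum. By Theorem~\ref{thm:uniform}, there is a nowhere dense real algebraic subset of $X\times M$, independent of the tadpole, outside of which every vacuum is isolated in both the complex structure moduli and the axio-dilaton $\tau$.

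\end{document}
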